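# Chi-square tests of singular hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wald test of polynomial constraints, such as the tetrad constraints of factor analysis, can lose its level at and near points where the Jacobian drops rank. We modify the Wald statistic by means of a heat operator. For a normal observation and any $r$ polynomial constraints, we prove that the modified statistic is stochastically no larger than $\chi^2_r$ at every point of the null hypothesis. The inequality is non-asymptotic and holds for every dimension, degree and covariance matrix. The statistic involves no randomization or tuning, and at regular points it is asymptotically equivalent to the Wald statistic. The associated confidence intervals have optimal average length up to a dimension-free factor. We also obtain uniformly valid tests from asymptotically normal estimators, and finite-sample tests of arbitrary polynomial constraints on a Gaussian covariance matrix.

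## 1. Introduction

Let $f:\mathbb R^k\to\mathbb R^r$ be a polynomial map of degree at most $d$, with $r\times k$ Jacobian $\nabla f$. Let $X\sim\mathcal N_k(\mu,\Sigma)$, where $\Sigma$ is a known positive semidefinite matrix. We consider the problem of testing $f(\mu)=0$. The customary test compares the Wald statistic
$$
W_{f,\Sigma}(X)=f(X)^T\big[\nabla f(X)\,\Sigma\,\nabla f(X)^T\big]^{-1}f(X) \tag{1.1}
$$
with a quantile of $\chi^2_r$. In applications $X$ stands for an estimator and $\Sigma$ is of order $1/n$. The calibration is then asymptotically correct if $\nabla f(\mu)$ has rank $r$. Null points where the rank is smaller are called singular. They are common in models with hidden variables.

Drton and Xiao [5] studied (1.1) at singular points for $r=1$, with the aim of learning when the test stays conservative. They found its law for the tetrad and for bivariate monomials, and Pillai and Meng [15] proved their conjecture on general monomials. In general, the Wald test faces three obstacles.

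- The available upper bound at singular points, $\frac14\chi^2_k$, is attained and grows with the dimension [5, 6].
- With several constraints, the statistic can diverge under the null hypothesis (Dufour, Renault and Zinde-Walsh [6]).
- A test that is conservative at a singularity can be liberal next to it (Example 2.1).

One modification removes all three. For a symmetric $k\times k$ matrix $A$, define the heat operator
$$
H_A=\exp\Big(\tfrac12\sum_{i,j}A_{ij}\,\partial_i\partial_j\Big).
$$
On polynomials the exponential series terminates, and $H_AH_B=H_{A+B}$. Write $A\preceq B$ if $B-A$ is positive semidefinite. Our statistic is
$$
T_{f,\Sigma}(x)=\min\Big\{|z|^2:\ \big(H_{VV^T-\Sigma}f\big)(x+Vz)=0,\ \ z\in\mathbb R^r,\ V\in\mathbb R^{k\times r},\ VV^T\preceq\Sigma\Big\}, \tag{1.2}
$$
with $\min\emptyset=\infty$.

**Theorem 1.1.** *Let $f:\mathbb R^k\to\mathbb R^r$ be any polynomial map, let $\Sigma$ be any positive semidefinite matrix, and let $X\sim\mathcal N_k(\mu,\Sigma)$ with $f(\mu)=0$. Then*
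$$
P\big(T_{f,\Sigma}(X)>c\big)\le P(\chi^2_r>c)\qquad\text{for all }c\ge0 .
$$

Without the heat operator, (1.2) would be the likelihood ratio statistic. The operator corrects the bias of $f(X)$ for all of the noise except the part $VV^T$, along which $x$ is moved. If $f$ is affine and (1.1) is defined, then $T_{f,\Sigma}=W_{f,\Sigma}$, so the bound is attained. At regular points the two statistics are asymptotically equivalent. For the tetrad with the Kronecker covariance of [5], the new test at the usual levels rejects whenever the Wald test does.

Several other remedies have been proposed. Andrews and Mikusheva [1] bound the minimum distance statistic in terms of the curvature of the null set. Their bound approaches $\chi^2_k$ as the curvature grows. Bei and Navjeevan [2] treat a constraint whose gradient vanishes. They give conditions under which chi-square critical values remain valid, and use a bootstrap otherwise. Miles and Chambaz [14] construct optimal tests for a product of two independently estimated coefficients. Sturma, Drton and Leung [17] and Leung and Sturma [12] restore asymptotic normality with randomized incomplete U-statistics, at the price of additional variance. See also Tamano [18] on ratio pivots for Gaussian covariance matrices. We know of no earlier statistic that is equivalent to Wald's at regular points and satisfies the exact $\chi^2_r$ bound for all polynomial hypotheses.

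The proof reduces the problem to $r$ dimensions. Approximate reductions of this kind go back to the least favorable families of Stein [16], which underlie the intervals of DiCiccio and Efron [4]. Our reduction is exact. It is a form of the localization method of Lovász and Simonovits [13] and Gromov [10], whose stochastic version is due to Eldan [7]. The idea of lowering the rank of a Gaussian factor while preserving constraints is taken from Klartag [11], who kept the center of a complex Gaussian on an analytic set, and from Eldan, Koehler and Zeitouni [8], who preserved an expectation in an Ising model. We give a direct proof of the version we need. Our main observation is that preserving the mean of an unbiased estimator eliminates the nuisance parameters.

Section 2 relates the new statistic to the Wald statistic, and Section 3 proves Theorem 1.1. Power is the subject of Section 4, and quadratic forms are treated in Section 5. In Sections 6 and 7 the covariance matrix is unknown, first for general estimators and then for normal samples of fixed size. Section 8 concludes.

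## 2. Wald tests

Throughout, $N\sim\mathcal N_r(0,I)$ and $\bar F_r(c)=P(\chi^2_r>c)$. We begin with an example in which the limit at a singular point is misleading.

**Example 2.1.** Let $f(x)=x_1x_2$. At $\mu=0$ the Wald statistic has law $\frac14\chi^2_1$ whatever the correlation (Glonek [9]). Now let all entries of $\Sigma$ equal one, and let $\mu=(0,2a)$. Then $X=(Y-a,Y+a)$ with $Y\sim\mathcal N(a,1)$, and $W_{f,\Sigma}(X)=(Y^2-a^2)^2/(4Y^2)$. For $t\geq 0$,
$$
|y^2-b^2|\le 2t|y|\quad\Longleftrightarrow\quad \big|\,|y|-\sqrt{b^2+t^2}\,\big|\le t . \tag{2.1}
$$
It follows that for $a=1.3$ the nominal 5% test rejects with probability about $0.138$. By continuity, the failure persists for nearby nonsingular $\Sigma$. Since $f$ is homogeneous, it also persists when $(\mu,\Sigma)$ is replaced by $(\mu/\sqrt n,\Sigma/n)$.

For $A\succeq0$ we have
$$
H_Au(a)=E\,u(Y),\qquad Y\sim\mathcal N_k(a,A). \tag{2.2}
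$$
We use (2.2) to define $H_Au$ for every Borel function $u$ of polynomial growth. Put
$$
g=H_{-\Sigma}f .
$$
Then $Eg(X)=f(\mu)$, and the expression set to zero in (1.2) is
$$
m(x,V,z)=H_{VV^T}\,g(x+Vz)=E\,g\big(x+V(z+N)\big). \tag{2.3}
$$
Define the compact set
$$
C_t(x)=\{m(x,V,z):\ |z|\le t,\ VV^T\preceq\Sigma\}\subset\mathbb R^r .
$$
Thus $T_{f,\Sigma}(x)\le t^2$ if and only if $0\in C_t(x)$, and the set of such $x$ is closed. Applied to $f-f(\mu)$, Theorem 1.1 says that $C_t(X)$ is a confidence set:
$$
P\big(f(\mu)\in C_t(X)\big)\ge 1-\bar F_r(t^2)\qquad\text{for all }\mu\in\mathbb R^k. \tag{2.4}
$$

**Lemma 2.2.** *(i) If $D$ is an invertible $r\times r$ matrix, then $T_{Df,\Sigma}=T_{f,\Sigma}$.*

*(ii) If $\phi(y)=b+By$ with $B$ invertible, then $T_{f\circ\phi,S}(y)=T_{f,BSB^T}(\phi(y))$.*

*Proof.* Part (i) holds because $H_A$ is linear. Part (ii) follows from $H_A(f\circ\phi)=(H_{BAB^T}f)\circ\phi$. ∎

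We next compare $T_{f,\Sigma}$ with the Wald statistic of $g$. Fix $x$, let $J=\nabla g(x)$, and suppose that $J\Sigma J^T$ is invertible. Put $w=W_{g,\Sigma}(x)^{1/2}$ and
$$
\kappa_j=\frac1{j!}\max_{vv^T\preceq\Sigma}\big|(J\Sigma J^T)^{-1/2}\,\partial_v^{\,j}g(x)\big|,\qquad
\rho=\sum_{j=2}^d\kappa_j\,E\big(w+1+|N|\big)^j ,
$$
where $\partial_v$ is the derivative along $v\in\mathbb R^k$.

**Proposition 2.3.** *If $\rho\le1$, then $\big|T_{f,\Sigma}(x)^{1/2}-w\big|\le\rho$.*

*Proof.* By Lemma 2.2(i), we may assume that $J\Sigma J^T=I$, so that $w=|g(x)|$. Taylor expansion in (2.3) gives, for $VV^T\preceq\Sigma$ and $|z|\le w+1$,
$$
m(x,V,z)=g(x)+JVz+R(V,z),\qquad |R(V,z)|\le\rho .
$$
The matrix $V=\Sigma J^T$ satisfies $JV=I$. It also satisfies $VV^T\preceq\Sigma$, because $\Sigma^{1/2}J^TJ\Sigma^{1/2}$ is an orthogonal projection. The continuous map $z\mapsto-g(x)-R(V,z)$ sends the ball of radius $w+\rho$ into itself. By Brouwer's theorem it has a fixed point, at which $m=0$. Hence $T_{f,\Sigma}(x)^{1/2}\le w+\rho$.

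Now let $(V,z)$ attain the minimum in (1.2). Then $|z|\le w+1$ and $JVV^TJ^T\preceq I$. Therefore $w\le|JVz|+\rho\le|z|+\rho$. ∎

If $\Sigma=S/n$ with $S$ positive definite, and $x$ is near a regular point, then $g=f+O(1/n)$ and $\kappa_j=O(n^{(1-j)/2})$. In that case $T_{f,\Sigma}-W_{f,\Sigma}=O(n^{-1/2})$ wherever $W_{f,\Sigma}$ is bounded.

## 3. Stochastic bounds

### 3.1. Reduction to rank $r$

**Theorem 3.1.** *Let $G:\mathbb R^k\to\mathbb R^r$ be continuous, and let $u:\mathbb R^k\to\mathbb R$ be upper semicontinuous and bounded above. Assume that both have polynomial growth, and that*
$$
H_\Sigma G(\mu)=0,\qquad H_\Sigma u(\mu)>0 .
$$
*Then there are $a\in\mathbb R^k$ and $V\in\mathbb R^{k\times r}$ with $VV^T\preceq\Sigma$ such that*
$$
E\,G(a+VN)=0,\qquad E\,u(a+VN)>0 .
$$

*Proof.* Choose $\varepsilon>0$ so that $c:=H_\Sigma u(\mu)-2\varepsilon\operatorname{tr}\Sigma>0$. For $\lambda>0$, $a\in\mathbb R^k$ and $0\preceq A\preceq\Sigma$, let
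$$
\Psi_\lambda(a,A)=H_Au(a)-\lambda\,|H_AG(a)|^2-\varepsilon\big(|a-\mu|^2+2\operatorname{tr}A\big).
$$
Write the normal vector in (2.2) as $a+A^{1/2}Z$ with $Z$ standard normal. Dominated convergence shows that $H_AG(a)$ is continuous in $(a,A)$, and Fatou's lemma shows that $H_Au(a)$ is upper semicontinuous. Since $u$ is bounded above, $\Psi_\lambda\to-\infty$ as $|a|\to\infty$, uniformly in $A$. So $\Psi_\lambda$ has a maximizer $(a,A)$.

We claim that $\operatorname{rank}A\le r$. Suppose not, and let $\mathcal L$ be the range of $A$. The map $y\mapsto H_AG(a+y)$ is smooth on $\mathcal L$, being a convolution with a nondegenerate normal density on $\mathcal L$. As $\dim\mathcal L>r$, its differential at $0$ annihilates some nonzero $v\in\mathcal L$. Choose $\delta>0$ with $\delta vv^T\preceq A$. For $s\in\mathbb R$ and $\tau<\delta$, put
$$
\tilde u(s,\tau)=H_{A-\tau vv^T}\,u(a+sv),\qquad \tilde G(s,\tau)=H_{A-\tau vv^T}\,G(a+sv).
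$$
The function $\tilde u(\cdot,\tau)$ is the convolution of $s\mapsto H_{A-\delta vv^T}u(a+sv)$ with the $\mathcal N(0,\delta-\tau)$ density, and likewise for $\tilde G$. Hence both functions are smooth and are annihilated by
$$
\mathcal D=\partial_\tau+\tfrac12\partial_s^2 .
$$
It follows that $\mathcal D|\tilde G|^2=|\partial_s\tilde G|^2$, which vanishes at $(0,0)$ by the choice of $v$. Moreover,
$$
\mathcal D\big(|a+sv-\mu|^2+2\operatorname{tr}(A-\tau vv^T)\big)=-|v|^2 .
$$
Thus $\psi(s,\tau)=\Psi_\lambda(a+sv,A-\tau vv^T)$ satisfies $\mathcal D\psi(0,0)=\varepsilon|v|^2>0$. But $(0,0)$ maximizes $\psi$ over $\mathbb R\times[0,\delta)$, so $\partial_\tau\psi(0,0)\le0$ and $\partial_s^2\psi(0,0)\le0$. This contradiction proves the claim.

Now denote the maximizer by $(a_\lambda,A_\lambda)$. From $\Psi_\lambda(a_\lambda,A_\lambda)\ge\Psi_\lambda(\mu,\Sigma)=c$ we obtain
$$
H_{A_\lambda}u(a_\lambda)\ge c,\qquad \lambda|H_{A_\lambda}G(a_\lambda)|^2+\varepsilon|a_\lambda-\mu|^2\le\sup u .
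$$
The maximizers therefore have a limit point $(a,A)$ as $\lambda\to\infty$. It satisfies $H_AG(a)=0$, $H_Au(a)\ge c$, $0\preceq A\preceq\Sigma$ and $\operatorname{rank}A\le r$. Writing $A=VV^T$ completes the proof. ∎

### 3.2. The chi-square bound

*Proof of Theorem 1.1.* Let $\alpha=\bar F_r(c)$, and suppose that $P(T_{f,\Sigma}(X)>c)>\alpha$. Then there is a compact set $K\subset\{T_{f,\Sigma}>c\}$ with $P(X\in K)>\alpha$. Since $H_\Sigma g(\mu)=f(\mu)=0$, Theorem 3.1 applies to $G=g$ and $u=1_K-\alpha$. It yields $a$ and $V$ with
$$
VV^T\preceq\Sigma,\qquad H_{VV^T}\,g(a)=0,\qquad P(a+VN\in K)>\alpha .
$$
For any $z\in\mathbb R^r$, the pair $(V,-z)$ is feasible in (1.2) at the point $x=a+Vz$. So $T_{f,\Sigma}(a+Vz)\le|z|^2$, and
$$
P(a+VN\in K)\le P(|N|^2>c)=\alpha .
$$
This is a contradiction. ∎

**Remark 3.2.** The proof does not require $g$ to be a polynomial. For any continuous $g:\mathbb R^k\to\mathbb R^r$ of polynomial growth, the set $C_t(X)$ defined through (2.3) covers $Eg(X)$ with probability at least $1-\bar F_r(t^2)$.

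For $r=1$, the set $C_t(x)$ is an interval, being a continuous image of a connected set. Section 6 requires the following refinement.

**Lemma 3.3.** *Let $r=1$, $f\not\equiv0$, $f(\mu)=0$ and $t>0$, and let $\Sigma$ be positive definite. Then $0$ lies in the interior of $C_t(X)$ with probability at least $1-\bar F_1(t^2)$.*

*Proof.* Let $\alpha=\bar F_1(t^2)$. The set $\{g=0\}$ has probability zero. If the claim fails, there is thus a compact $K$ with $P(X\in K)>\alpha$ such that $g(x)\ne0$ and $0\notin\operatorname{int}C_t(x)$ for all $x\in K$. Theorem 3.1 gives $a,v\in\mathbb R^k$ with $vv^T\preceq\Sigma$, $H_{vv^T}g(a)=0$ and $P(a+vN\in K)>\alpha$. Hence $x=a+vz\in K$ for some $|z|<t$.

Because $g(x)\ne0$ and heat operators are invertible on polynomials, $p(s)=H_{vv^T}g(a+sv)$ is not the zero polynomial. Its lowest term is $bs^j$ with $b\ne0$ and $j\ge1$. With $v_\varepsilon=\sqrt{1-\varepsilon^2}\,v$, we have
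$$
m\Big(x,v_\varepsilon,\frac{\varepsilon s-z}{\sqrt{1-\varepsilon^2}}\Big)=\big(H_{-\varepsilon^2}\,p\big)(\varepsilon s)=b\,\varepsilon^j\,\mathrm{He}_j(s)+O(\varepsilon^{j+1}),
$$
where $\mathrm{He}_j$ is the $j$th Hermite polynomial. For fixed $s$ and small $\varepsilon>0$, this number belongs to $C_t(x)$. Since $\mathrm{He}_j$ takes both signs, $0\in\operatorname{int}C_t(x)$, contrary to $x\in K$. ∎

### 3.3. The worst case for the Wald statistic

Theorem 3.1 also identifies the least favorable case for the Wald statistic of an unbiased constraint.

**Corollary 3.4.** *Let $g$ be a real polynomial of degree at most $d$ with $Eg(X)=0$, and let $t\geq0$. Then*
$$
P\big(g(X)^2>t^2\,\nabla g(X)\Sigma\nabla g(X)^T\big)\le\sup_pP\big(|p(N)|>t|p'(N)|\big),
$$
*where the supremum is over univariate polynomials $p$ of degree at most $d$ with $Ep(N)=0$.*

*Proof.* Suppose that the left side exceeds $\alpha$. Choose a compact subset $K$ of the rejection region with $P(X\in K)>\alpha$, and apply Theorem 3.1 to $g$ and $1_K-\alpha$. The resulting polynomial $p(z)=g(a+vz)$ has $Ep(N)=0$. It also satisfies $p'(z)^2\le\nabla g\,\Sigma\,\nabla g^T$, with the right side evaluated at $a+vz$. So $P(|p(N)|>t|p'(N)|)\ge P(a+vN\in K)>\alpha$. ∎

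The bound is sharp, because $k=1$ is allowed. It covers the unmodified statistic $W_{f,\Sigma}$ at every null point whenever $\operatorname{tr}(\Sigma\nabla^2f)\equiv0$, since then $g=f$.

For $d=2$, the polynomial $p$ is either linear or a multiple of $(z+a)^2-1-a^2$. By (2.1), the bound equals
$$
\sup_{a\ge0}P\Big(\big|\,|N+a|-\sqrt{1+a^2+t^2}\,\big|>t\Big).
$$
Numerically, this is about $0.22$ for $t=1.96$. So correcting the bias alone does not make the Wald test valid.

## 4. Power

Proposition 2.3 shows that no asymptotic power is lost at regular points. The next result applies at every point, and its constants do not depend on $k$, $f$ or $\Sigma$. We write $|C|$ for the length of an interval $C$.

**Theorem 4.1.** *Let $\Sigma$ be positive definite.*

*(a) There is a constant $K=K(d,r,t)$ such that, for all $\mu\in\mathbb R^k$ and $\ell\in\mathbb R^r$,*
$$
E\max_{y\in C_t(X)}\big|\ell^T(y-f(\mu))\big|\le K\,\operatorname{var}\big(\ell^Tg(X)\big)^{1/2}.
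$$

*(b) Let $r=1$ and $0<\alpha<1$. There is a constant $c=c(d,t,\alpha)>0$ with the following property. If an interval $D(X)$ covers $f(\mu)$ with probability at least $1-\alpha$ for every $\mu$, then for every $\mu_0$,*
$$
\int E_\mu|D(X)|\ \mathcal N_k(\mu_0,\Sigma)(d\mu)\ \ge\ c\int E_\mu|C_t(X)|\ \mathcal N_k(\mu_0,\Sigma)(d\mu).
$$

*Proof.* By a linear change of variables, we may take $\Sigma=I$. Let $\|\cdot\|$ be the Euclidean norm on tensors. Put $q=\ell^Tg$, let $Y$ be normal with covariance $sI$ for some $s\ge1$, and let $b_i=E\nabla^iq(Y)$. Expansion in Hermite polynomials gives, for $j\ge1$,
$$
\operatorname{var}q(Y)=\sum_{i=1}^d\frac{s^i\|b_i\|^2}{i!},\qquad
E\|\nabla^jq(Y)\|^2=\sum_{i=j}^d\frac{s^{i-j}\|b_i\|^2}{(i-j)!}\le d^j\operatorname{var}q(Y). \tag{4.1}
$$
Taylor expansion in (2.3) then shows that
$$
E\max_{y\in C_t(Y)}|\ell^Ty-q(Y)|\le K_0\operatorname{var}\big(q(Y)\big)^{1/2},\qquad K_0=\sum_{j=1}^d\frac{d^{j/2}}{j!}E(t+|N|)^j . \tag{4.2}
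$$
Taking $Y=X$ proves (a) with $K=K_0+1$.

For (b), let $\mu\sim\mathcal N_k(\mu_0,I)$, so that marginally $X\sim\mathcal N_k(\mu_0,2I)$. Now $b_i=E\nabla^ig(X)=E\nabla^if(\mu)$. Put
$$
\sigma^2=\operatorname{var}f(\mu)=\sum_{i\ge1}\|b_i\|^2/i!,
$$
which we may assume to be positive. By (4.1) with $s=2$, we have $\operatorname{var}g(X)\le2^d\sigma^2$. So (4.2) gives $E|C_t(X)|\le2^{1+d/2}K_0\sigma$.

Let $\mu'$ be a conditionally independent copy of $\mu$ given $X$. The pair $(\mu,\mu')$ is jointly normal with cross-covariance $I/2$, whence
$$
E\big(f(\mu)-f(\mu')\big)^2=2\sum_{i\ge1}(1-2^{-i})\|b_i\|^2/i!\ \ge\ \sigma^2 .
$$
By Jensen's inequality, $D(X)$ contains both $f(\mu)$ and $f(\mu')$ with probability at least $(1-\alpha)^2$.

Carbery and Wright [3] proved that a polynomial $Q$ of degree at most $d$ in a normal vector, with $EQ^2>0$, satisfies $P(|Q|\le\varepsilon(EQ^2)^{1/2})\le C_0d\varepsilon^{1/d}$ for an absolute constant $C_0$. Applying this to $Q=f(\mu)-f(\mu')$ gives
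$$
P\big(|D(X)|\ge\varepsilon\sigma\big)\ge(1-\alpha)^2-C_0d\varepsilon^{1/d}.
$$
Choose $\varepsilon=\varepsilon(d,\alpha)$ so that the right side equals $(1-\alpha)^2/2$. Then $E|D(X)|\ge\varepsilon\sigma(1-\alpha)^2/2$, which proves (b). ∎

By (a) and Markov's inequality, the power tends to one as soon as some linear combination of the constraints is large compared with the standard deviation of its unbiased estimator.

**Example 4.2.** Let $f$ be the determinant of a square matrix of fixed size, and let $\Sigma=S/n$ with $S$ positive definite. Let $s_{\min}$ be the smallest singular value of $\mu$. The nonzero derivatives of $f$ of order $j$ are minors up to sign, so they are bounded by $|f(\mu)|/s_{\min}^j$. By (4.1), the test is consistent whenever $\sqrt n\,s_{\min}\to\infty$. No test has a better rate, because $s_{\min}$ is the distance from $\mu$ to the null hypothesis.

## 5. Quadratic forms and tetrads

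Let $r=1$ and $f(x)=x^TAx+b^Tx+c$ with $A$ symmetric. Then $g=f-\operatorname{tr}(A\Sigma)$ and
$$
m(x,v,z)=g(x)+z\,\nabla f(x)v+(1+z^2)\,v^TAv .
$$
For $|z|\le t$, replace $(v,z)$ by $\big(\pm v\sqrt{(1+z^2)/(1+t^2)},\,t\big)$. This preserves the last term and does not decrease the absolute value of the middle term. Hence the endpoints of $C_t(x)$ are the minimum and maximum of
$$
g(x)+t\,\nabla f(x)v+(1+t^2)\,v^TAv\qquad\text{over }vv^T\preceq\Sigma . \tag{5.1}
$$
Each endpoint is thus found by optimizing a quadratic function over an ellipsoid. Bounding the last two terms separately and using (2.4) gives a closed form.

**Corollary 5.1.** *Let $\lambda$ be the spectral radius of $A\Sigma$. For all $k$, $\mu$ and $t\ge0$,*
$$
P\Big(\big|f(X)-\operatorname{tr}(A\Sigma)-f(\mu)\big|>t\sqrt{\nabla f(X)\Sigma\nabla f(X)^T}+(1+t^2)\lambda\Big)\le P(\chi^2_1>t^2).
$$

A tetrad is the determinant of a $2\times2$ off-diagonal block of a covariance matrix. For normal data, the asymptotic covariance of the sample block at a singular point is a Kronecker product, and the Wald test is then very conservative [5]. In this situation the new test is uniformly at least as powerful.

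**Proposition 5.2.** *Let $f(x)=\det x$ for $x\in\mathbb R^{2\times2}$, and let $\Sigma$ be the Kronecker product of two positive definite $2\times2$ matrices. If $t\ge1$ and $W_{f,\Sigma}(x)>t^2$, then $T_{f,\Sigma}(x)>t^2$. The same holds for $f(x)=x_1x_2$ with $\Sigma$ diagonal and positive definite.*

*Proof.* A substitution $x\mapsto B_1xB_2^T$ multiplies $f$ by a constant. By Lemma 2.2, and the same invariance of (1.1), we may take $\Sigma=I$. Then $g=f$ and $W_{f,I}(x)=\|x^{-1}\|^{-2}$, where $\|\cdot\|$ is the Frobenius norm.

For $\|v\|\le1$, let $\beta_1,\beta_2$ be the eigenvalues of $tx^{-1}v$. The expression (5.1) equals
$$
\det x\cdot\big[1+\beta_1+\beta_2+(1+t^{-2})\beta_1\beta_2\big].
$$
The sum of the moduli of the eigenvalues is at most the sum of the singular values. Hence $|\beta_1|+|\beta_2|\le t\|x^{-1}\|\,\|v\|<1$.

If $\beta_1\beta_2\ge0$, the bracket is therefore positive. Otherwise the eigenvalues are real, say $\beta_1>0>\beta_2$, and $1+\beta_2>\beta_1$. The bracket then exceeds $2\beta_1(1+\beta_2)>0$. So both endpoints of $C_t(x)$ have the sign of $\det x$. For $f=x_1x_2$, apply the same argument to diagonal matrices. ∎

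For instance, take $\Sigma=I$ and $x=sI$ with $s>0$. The Wald test rejects if $s>\sqrt2\,t$. Minimizing (5.1) shows that the new test rejects if $s>(1+t^2)/\sqrt{2+t^2}$. At the 5% level these thresholds are $2.77$ and $2.00$.

## 6. Asymptotically normal estimators

We now test $\gamma(\theta)=0$ using an estimator $\hat\theta$ and a covariance estimator $\hat\Sigma\succeq0$. To obtain uniform statements, we let the true distribution vary with $n$. We assume only that the true parameters $\theta_n$ satisfy
$$
\theta_n\to\theta_0,\qquad X_n:=\sqrt n(\hat\theta-\theta_n)\xrightarrow{d}\mathcal N_k(0,\Sigma),\qquad \hat\Sigma\xrightarrow{p}\Sigma, \tag{6.1}
$$
with $\Sigma$ positive definite. We consider two cases.

**(A) One smooth constraint.** Here $r=1$ and $\gamma$ is $d$ times continuously differentiable. Some partial derivative of order between $1$ and $d$ is nonzero at $\theta_0$. Let $\hat\gamma$ be the Taylor polynomial of degree $d$ of $\gamma$ at $\hat\theta$, and put $\hat T=T_{\hat\gamma,\hat\Sigma/n}(\hat\theta)$.

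**(B) Several polynomial constraints.** Here $\gamma:\mathbb R^k\to\mathbb R^r$ is any polynomial map. Let $\delta_n\to0$ satisfy $P(\|\hat\Sigma-\Sigma_n\|\le\delta_n)\to1$ for some nonrandom $\Sigma_n\succeq0$. If $\hat\Sigma$ is $\sqrt n$-consistent, then $\delta_n=n^{-1/2}\log n$ will do. Let $\hat T$ be the minimum of $T_{\gamma,S/n}(\hat\theta)$ over $S\succeq0$ with $\|S-\hat\Sigma\|\le\delta_n$.

**Theorem 6.1.** *Assume (6.1) and either (A) or (B).*

*(a) If $\gamma(\theta_n)=0$ for all $n$, then $\limsup_nP(\hat T>c)\le\bar F_r(c)$ for every $c>0$.*

*(b) If $\gamma(\theta_n)=O(n^{-1/2})$ and $\nabla\gamma(\theta_0)$ has rank $r$, then $\hat T-W_{\gamma,\hat\Sigma/n}(\hat\theta)\xrightarrow{p}0$.*

*Proof.* For (a), it suffices to show that every subsequence has a further subsequence along which the bound holds.

*Case (A).* Let $\gamma_n(x)=\gamma(\theta_n+x/\sqrt n)/b_n$. Here $b_n>0$ is chosen so that the Taylor polynomial of degree $d$ of $\gamma_n$ at $0$ has a coefficient vector of norm one. The assumption at $\theta_0$ implies that $n^{d/2}b_n$ is bounded away from zero. The derivatives of $\gamma_n$ of order $d$ therefore vary by $o(1)$ on bounded sets.

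Along a subsequence, $\gamma_n$ and its derivatives up to order $d$ thus converge locally uniformly to those of a polynomial $f\not\equiv0$ of degree at most $d$, with $f(0)=0$. The Taylor polynomial $\hat f_n$ of $\gamma_n$ at $X_n$ then converges to $f$ in probability. By Lemma 2.2, $\hat T=T_{\hat f_n,\hat\Sigma}(X_n)$.

Writing $V=\Sigma^{1/2}y$ with $|y|\le1$ shows that the endpoints of $C_{\sqrt c}(x)$ are continuous in $(x,f,\Sigma)$. So $0\in\operatorname{int}C_{\sqrt c}(x)$ is an open condition on this triple. The claim follows from Lemma 3.3 and the portmanteau theorem.

*Case (B).* Let $f_n(x)=\gamma(\theta_n+x/\sqrt n)$ and $R_n=\{x:T_{f_n,\Sigma_n}(x)>c\}$. Then $P(\hat T>c)\le P(X_n\in R_n)+o(1)$.

By the Tarski–Seidenberg theorem, $\{(x,f,S):T_{f,S}(x)>c\}$ is semialgebraic when $f$ ranges over maps of degree at most $d$. Thus $R_n$ is a fixed Boolean combination of sign conditions on finitely many polynomials $q_{n,i}$ of bounded degree. Along a subsequence, each $q_{n,i}$ either vanishes identically or converges, after multiplication by positive constants, to a nonzero polynomial.

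Hence there is a set $R$ such that $1_{R_n}(x_n)\to1_R(x)$ whenever $x_n\to x$ and $x$ lies outside a fixed Lebesgue null set. Let $X_n'\sim\mathcal N_k(0,\Sigma_n)$, and note that $\Sigma_n\to\Sigma$. By the extended continuous mapping theorem, $P(X_n\in R_n)$ and $P(X_n'\in R_n)$ have the same limit. Theorem 1.1 gives $P(X_n'\in R_n)\le\bar F_r(c)$, which proves (a).

In (b), the Wald statistic is bounded in probability. Apply Proposition 2.3 at $x=\hat\theta$ with covariance $S/n$. Uniformly over the matrices $S$ used in $\hat T$, we have $S=\Sigma+o_p(1)$, the bias correction is $O_p(1/n)$, and $\rho=O_p(n^{-1/2})$. The claim follows. ∎

## 7. Gaussian covariance matrices

For normal samples, the level can be guaranteed without asymptotics. Let $Y_1,\dots,Y_n$ be independent $\mathcal N_p(0,\Theta)$ vectors, with $\Theta$ positive definite and $n\ge p+2$. An unknown mean costs one observation, as usual. Identify symmetric matrices with $\mathbb R^k$, $k=p(p+1)/2$, and let $\gamma:\mathbb R^k\to\mathbb R^r$ be a polynomial map of degree at most $d$. We test $\gamma(\Theta)=0$.

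The sample covariance matrix $X=\frac1n\sum_iY_iY_i^T$ has density proportional to $h(x)e^{\eta^Tx}$. Here $\eta^Tx=-\frac n2\operatorname{tr}(\Theta^{-1}x)$, while
$$
h(x)=(\det x)^{(n-p-1)/2}
$$
for positive definite $x$, and $h(x)=0$ otherwise. The function $h$ is continuous, log-concave and of polynomial growth. It does not involve $\Theta$.

The linear map $q\mapsto E_\Theta q(X)$ sends polynomials of degree at most $d$ to polynomials in $\Theta$ of degree at most $d$. It is injective by completeness of the Wishart family, and hence bijective. Expanding products of sample means shows that it differs from the identity by $O(1/n)$. So there is a unique polynomial map $g_n$ with $E_\Theta g_n(X)=\gamma(\Theta)$ for all $\Theta$, and $g_n=\gamma+O(1/n)$. For a tetrad, $g_n=\frac n{n-1}\gamma$.

For positive definite $x$, any $V\in\mathbb R^{k\times r}$ and any $z\in\mathbb R^r$, let $q=q_{x,V,z}$ be the probability density on $\mathbb R^r$ given by
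$$
q(w)\propto h(x+Vw)\,e^{-|w-z|^2/2}.
$$
Define
$$
m_n(x,V,z)=\int g_n(x+Vw)\,q(w)\,dw,\qquad \pi_n(x,V,z)=\int_{\{q\le q(0)\}}q(w)\,dw .
$$
Our p-value is
$$
p_n(x)=\lim_{\varepsilon\downarrow0}p_{n,\varepsilon}(x),\qquad p_{n,\varepsilon}(x)=\sup\big\{\pi_n(x,V,z):|m_n(x,V,z)|<\varepsilon\big\},
$$
where $\sup\emptyset=0$.

The density $q$ is strictly log-concave where it is positive, so $\{q=q(0)\}$ is a null set. By dominated convergence, $m_n$ and $\pi_n$ are continuous in $x$. Thus $p_{n,\varepsilon}$ is lower semicontinuous, and $p_n$ is measurable. Let $\Sigma(\Theta)$ denote the covariance matrix of $Y_1Y_1^T$.

**Theorem 7.1.** *(a) For all $n\ge p+2$, all $\alpha\in(0,1)$ and all $\Theta$ with $\gamma(\Theta)=0$,*
$$
P_\Theta\big(p_n(X)\le\alpha\big)\le\alpha .
$$

*(b) Let $\Theta_0$ be positive definite with $\gamma(\Theta_0)=0$ and $\operatorname{rank}\nabla\gamma(\Theta_0)=r$. Let $W_n=W_{\gamma,\Sigma(X)/n}(X)$. Under $\Theta_n=\Theta_0+O(n^{-1/2})$, we have $p_n(X)-\bar F_r(W_n)\xrightarrow{p}0$.*

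*(c) Let $\gamma$ be a tetrad, and let $\Theta_n$ converge to a positive definite matrix. If $\sqrt n$ times the smallest singular value of the tested block of $\Theta_n$ tends to infinity, then $p_n(X)\xrightarrow{p}0$.*

*Proof.* (a) Since $p_{n,\varepsilon}\downarrow p_n$, it suffices to prove the claim for each $p_{n,\varepsilon}$ and all $\alpha$. Suppose that it fails. Then there is a compact set $K\subset\{p_{n,\varepsilon}\le\alpha\}$ of positive definite matrices with $P_\Theta(X\in K)>\alpha$.

For $R>0$, let $Q_R$ be the law with density proportional to $h(x)\exp(\eta^Tx-|x|^2/(2R))$. This is $\mathcal N_k(R\eta,RI)$ reweighted by $h$. For large $R$, dominated convergence shows that $Q_R(K)>\alpha$ and that $b=\int g_n\,dQ_R$ satisfies $|b|<\varepsilon$. Apply Theorem 3.1 to $\mathcal N_k(R\eta,RI)$ with
$$
G=h\cdot(g_n-b),\qquad u=h\cdot(1_K-\alpha).
$$
For the resulting $a$ and $V$, we have $Eh(a+VN)>0$. Let $Z$ have density $q^*(w)\propto h(a+Vw)e^{-|w|^2/2}$. Then
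$$
E\,g_n(a+VZ)=b,\qquad P(a+VZ\in K)>\alpha .
$$

At a positive definite point $x=a+Vz$, we have $q_{x,V,-z}(w)=q^*(z+w)$, and so $m_n(x,V,-z)=b$. Therefore $p_{n,\varepsilon}(a+VZ)\ge F(q^*(Z))$, where $F$ is the distribution function of $q^*(Z)$. The right side is at most $\alpha$ with probability at most $\alpha$. This contradicts $P(a+VZ\in K)>\alpha$.

(b) Let $J=\nabla\gamma(\Theta_0)$, and consider nonrandom $x_n$ with $\sqrt n(x_n-\Theta_0)\to y$. Lemma 7.2 below applies with $b_n=\sqrt n$ and $\bar g(u)=J(y+u)$. As $\bar g$ is affine, its value $\tau$ is the limit of $W_n$ evaluated at $x_n$.

Put $\Delta_n=p_n(X)-\bar F_r(W_n)$. By the preceding observation and tightness, $E_{\Theta_0}\Delta_n^+\to0$. By (a), $E_{\Theta_0}p_n(X)\ge\frac12$, whereas $E_{\Theta_0}\bar F_r(W_n)\to\frac12$. Hence $E_{\Theta_0}|\Delta_n|=2E_{\Theta_0}\Delta_n^+-E_{\Theta_0}\Delta_n\to0$. Contiguity gives the claim under $\Theta_n$.

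(c) Let $x_n$ converge to a positive definite matrix, and suppose that its tested blocks $B_n$ satisfy $\|B_n^{-1}\|=o(\sqrt n)$. Then $g_n(x_n+u/\sqrt n)/g_n(x_n)\to1$. Lemma 7.2 with $\bar g=1$ gives $p_n(x_n)\to0$. The assumptions on $x_n$ hold for $X$ in probability, and the claim follows. ∎

**Lemma 7.2.** *Let $x_n\to\Theta_0$ with $\Theta_0$ positive definite, and put $\Sigma_0=\Sigma(\Theta_0)$. Suppose that, for some scalars $b_n$, the polynomial maps $u\mapsto b_ng_n(x_n+u/\sqrt n)$ converge to $\bar g$. Then $\limsup_np_n(x_n)\le\bar F_r(\tau)$, where*
$$
\tau=\min\big\{|c|^2:\ E\,\bar g\big(M(c+N)\big)=0,\ c\in\mathbb R^r,\ M\in\mathbb R^{k\times r},\ MM^T\preceq\Sigma_0\big\}.
$$

*Proof.* Pass to a subsequence along which $p_n(x_n)$ tends to its upper limit $p^*$, which we may assume to be positive. Choose $V_n,z_n$ such that $b_nm_n(x_n,V_n,z_n)\to0$ and $\pi_n:=\pi_n(x_n,V_n,z_n)\ge p_n(x_n)-1/n$.

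Let $\psi_n(u)$ be $-\log h(x_n+u/\sqrt n)$ minus its first-order Taylor polynomial at $u=0$. This function is convex with values in $[0,\infty]$. It converges locally uniformly to
$$
\tfrac14\operatorname{tr}\big(\Theta_0^{-1}u\,\Theta_0^{-1}u\big)=\tfrac12u^T\Sigma_0^{-1}u .
$$
Put $R_n=(I+nV_n^T\Sigma_0^{-1}V_n)^{-1/2}$ and $M_n=\sqrt n\,V_nR_n$. Then $M_n^T\Sigma_0^{-1}M_n+R_n^2=I$, and in particular $M_nM_n^T\preceq\Sigma_0$.

The substitution $w=R_ny$ turns $q_{x_n,V_n,z_n}$ into a density $q_n(y)\propto\exp(c_n^Ty-\Psi_n(y))$, for some $c_n\in\mathbb R^r$. Here
$$
\Psi_n(y)=\psi_n(M_ny)+\tfrac12|R_ny|^2
$$
is convex, vanishes at $0$, and converges locally uniformly to $|y|^2/2$.

We show that $c_n$ is bounded. For any $y_0$, log-concavity gives $\sqrt{q_n(y)q_n(y_0)}\le q_n((y+y_0)/2)$. Integrating over $y$ yields
$$
\pi_n\le\sqrt{q_n(0)}\int\sqrt{q_n(y)}\,dy\le2^r\sqrt{q_n(0)/q_n(y_0)} .
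$$
If $c_n\neq0$, take $y_0=c_n/|c_n|$. For large $n$, the right side is then at most $2^re^{(1-|c_n|)/2}$. Since $p^*>0$, the $c_n$ are bounded. We may thus assume that $c_n\to c$ and $M_n\to M$.

Fix $L>4(|c|+2)$. By convexity, $\Psi_n(y)\ge L|y|/4$ for $|y|\ge L$ and all large $n$. The $q_n$ therefore have a common exponential tail bound and converge to the $\mathcal N_r(c,I)$ density. Dominated convergence gives
$$
\pi_n\to P(|N|\ge|c|)=\bar F_r(|c|^2),\qquad b_nm_n(x_n,V_n,z_n)\to E\,\bar g\big(M(c+N)\big).
$$
The second limit is zero. So $|c|^2\ge\tau$, and $p^*\le\bar F_r(\tau)$. ∎

## 8. Conclusion

For any $r$ polynomial constraints on a normal mean, the usual $\chi^2_r$ critical value is valid once the Wald statistic is replaced by (1.2). The singularities need not be located or classified, and nothing is lost asymptotically at regular points. The same reduction gives finite-sample tests of tetrads, larger minors and all other polynomial constraints on a Gaussian covariance matrix.

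The tests may be conservative near singularities, and two further limitations suggest open problems. First, the degrees of freedom count equations. For models that need more equations than their codimension, it would be valuable to have a bound in terms of the codimension. Second, beyond a single quadratic constraint, computing (1.2) or the p-value of Section 7 requires global optimization. Any outer bound on $C_t(x)$, such as the Taylor bound used in Proposition 2.3, preserves validity. Tight bounds that are also easy to compute would be useful in practice.
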